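\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand\kk{{\mathbf k}}
\newcommand\A{{\mathbb A}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rad}{rad}

\title[The V\'en\'ereau polynomial and its grading]
{The V\'en\'ereau polynomial is not a homogeneous $\kk[x]$-variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

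\begin{abstract}
The V\'en\'ereau polynomial $v=y+x(xz+y(yu+z^2))$ is homogeneous for the weights $(2,3,-1,-5)$. It is a long-standing question whether the $\mathbb{A}^2$-fibration $(x,v)\colon\mathbb{A}^4\to\mathbb{A}^2$ is trivial. We prove that, in characteristic zero, it has no homogeneous trivialisation, of any degree. This separates $v$ from all the other V\'en\'ereau polynomials. We also determine the equivariantly trivial members of a two-parameter family of $\mathbb{A}^2$-bundles over the punctured plane that contains the V\'en\'ereau bundle. This explains a coefficient $5/4$ found by Blanc and Poloni. The existence of a non-homogeneous trivialisation is not decided here.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\kk$ has characteristic zero in all that follows.

Dolgachev and Weisfeiler conjectured that a family of affine spaces over a normal base is Zariski locally trivial \cite[Conjecture 3.8.5]{VD}. Sathaye \cite{Sat} proved this for families of planes over a discrete valuation ring containing $\mathbb{Q}$. The conjecture was recently disproved for fibres of dimension three \cite{OA1}; see \cite{OA2,ADWW} for further examples. Its classical test cases have two-dimensional fibres and are not covered by these results. They go back to Bhatwadekar and Dutta \cite{BD}, and the best known are the morphisms $(x,v_n)\colon \A^4\to\A^2$, where
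\[v_n=y+x^n\bigl(xz+y(yu+z^2)\bigr)\in\kk[x,y,z,u],\qquad n\ge1.\]
Such a fibration is trivial exactly when $v_n$ is a \emph{$\kk[x]$-variable}, that is, when $\kk[x,y,z,u]=\kk[x,v_n,f,g]$ for some $f,g$.

V\'en\'ereau \cite{Ven} found such $f,g$ for $n\ge3$. Kaliman and Zaidenberg \cite{KZ} reproved this by computing transition functions over the punctured plane. Lewis \cite{Lew} settled the case $n=2$, and Blanc and Poloni \cite{BP} recovered both results with their theory of bivariables. The remaining polynomial $v=v_1$ is known as \emph{the} V\'en\'ereau polynomial. A positive answer for it was announced in \cite{Dub}, but the later paper \cite{BP} lists the question as open. The closest negative result that we know is due to Lewis \cite{Lew}: no $\kk[x]$-automorphism sending $y$ to $v$ maps the subring $\kk[x,y,\omega,w]$ of Example~\ref{Ex:Venereau} onto itself.

Each $v_n$ is homogeneous when $x,y,z,u$ are given the weights $2$, $n+2$, $-n$, $-3n-2$, and up to scaling these are the only such weights. We call $v_n$ a \emph{homogeneous $\kk[x]$-variable} if $f$ and $g$ can be chosen homogeneous. The automorphisms written down in \cite{Lew} for $n\ge2$ all respect this grading. We show that no such automorphism exists for $n=1$.

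\begin{theorem}\label{Thm:Main}
There are no polynomials $f,g$, homogeneous for the weights $(2,3,-1,-5)$, such that $\kk[x,y,z,u]=\kk[x,v,f,g]$. Hence $v_n$ is a homogeneous $\kk[x]$-variable if and only if $n\ge2$.
\end{theorem}

This solves the equivariant form of V\'en\'ereau's problem. It falls short of the original problem, since we cannot exclude non-homogeneous $f,g$. It does show that such a trivialisation would have to degenerate both in lowest and in highest weight (Corollary~\ref{Cor:Forms}).

Our second result identifies the obstruction. Following \cite{BP}, for $f\in\kk[a^{\pm1},b^{\pm1}][x]$ let $X_f$ be the $\A^2$-bundle over $\A^2\setminus\{0\}$ that is trivial over $a\neq0$ and over $b\neq0$ and has transition function $(x,y+f(x))$. Consider
\[f_{\lambda,\mu}=\frac{x}{ab^2}-\frac{x^2}{a^3b}+\lambda\frac{x^3}{a^2b^2}+\mu\frac{x^4}{ab^3},\qquad \lambda,\mu\in\kk.\]
The fibration $(x,v)$ corresponds to $f_{-1,-1}$ \cite[Proposition 2]{KZ}. Blanc and Poloni could not trivialise this bundle, but they did trivialise the one given by $f_{-1,-5/4}$ \cite[Example 4.9]{BP}.

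\begin{definition}\label{Def:Equivariant}
Give $a,b$ the weights $2,3$ and let $R=\kk[a,b]$. The bundle $X_{f_{\lambda,\mu}}$ is \emph{equivariantly trivial} if there are a polynomial ring $A$ over $R$ in two homogeneous indeterminates and homogeneous elements $\omega,\tau_a,\tau_b$, of weights $1,-7,-7$, such that
\[A[\tfrac1a]=R[\tfrac1a][\omega,\tau_a],\qquad A[\tfrac1b]=R[\tfrac1b][\omega,\tau_b],\qquad \tau_a=\tau_b+f_{\lambda,\mu}(\omega).\]
In the language of \cite{BP}, $\omega$ is then a homogeneous bivariable trivialising the bundle.
\end{definition}

\begin{theorem}\label{Thm:Family}
The bundle $X_{f_{\lambda,\mu}}$ is equivariantly trivial if and only if $4\mu+5\lambda^2=0$.
\end{theorem}

Both theorems come from a bound on the weights of the coordinates of the generic fibre. For the V\'en\'ereau polynomial it reads as follows.

\begin{theorem}\label{Thm:Weights}
Let $s,s'\in\kk[x,y,z,u]$ be homogeneous for the weights $(2,3,-1,-5)$, with $\kk[x,y,z,u]\subset\kk(x,v)[s,s']$. Then $s$ and $s'$ have weight at least $-2$.
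\end{theorem}

A homogeneous trivialisation would give two such elements whose weights add up to $-6$.

The weights $-1$ and $-2$ both occur, so it is not enough to rule out additive group actions with invariants of negative weight. We have to follow all chains of elementary changes of coordinates of the generic fibre. These chains are set up in Section~\ref{Sec:Generic}, by means of Jung's theorem. In Section~\ref{Sec:Inequality} we prove an inequality that holds at each step of a chain ending in negative weight. It combines the product formula on $\mathbb{P}(2,3)$ with an estimate at each prime of $R$. Reducing coordinates modulo a prime goes back to Sathaye \cite{Sat}, and the estimate adapts the differentiation argument behind the Shestakov--Umirbaev inequality \cite{SU,Kur,Ven2}. In Section~\ref{Sec:Pairs} we introduce a class of coordinates of weight one that keeps track of the condition $4\mu+5\lambda^2\ne0$. In Section~\ref{Sec:Negative} we show that a chain ending in negative weight never moves more than one step away from this class. The three theorems are deduced in Section~\ref{Sec:Proofs}.

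\section{Generic variables}\label{Sec:Generic}

In Sections~\ref{Sec:Generic}--\ref{Sec:Negative}, the field $\kk$ is algebraically closed. We write $|h|$ for the weight of a homogeneous element $h$, and $R=\kk[a,b]$ with $|a|=2$ and $|b|=3$. Note that $R$ is zero in weight $1$ and in negative weights. By a \emph{prime} we mean one of the elements
\[a,\qquad b,\qquad b^2+\xi a^3\quad(\xi\in\kk^*).\]
Every non-zero homogeneous element of $R$ is a scalar times a product of primes. Let $K$ be the ring obtained from $R$ by inverting all primes. Then $K=K_0[(b/a)^{\pm1}]$, where $K_0=\kk(a^3/b^2)$ is a field. Every non-zero homogeneous $c\in K$ is a unit and satisfies
\begin{equation}\label{Eq:Product}
|c|=\sum_q \ord_q(c)\,|q|,
\end{equation}
the sum being over all primes.

We fix a $\mathbb{Z}$-graded factorial domain $A$ containing $R$ as a graded subring, write $A_K=A\otimes_RK$, and assume the following.
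\begin{enumerate}[label=\rm{(A\arabic*)}]
\item\label{A1} Every prime remains a prime element of $A$.
\item\label{A2} There is a graded $R$-algebra homomorphism $\eps\colon A\to R$.
\item\label{A3} $A$ has an antisymmetric bracket $\{\cdot,\cdot\}$ that is an $R$-derivation in each argument and raises the total weight by $6$.
\item\label{A4} $A_K=K[r,s]$ for some homogeneous $r,s\in A$ with $\{r,s\}\in R\setminus\{0\}$.
\end{enumerate}

\begin{example}\label{Ex:Venereau}
Let $A=\kk[x,y,z,u]$ with the weights $(2,3,-1,-5)$, and put $a=x$, $b=v$. Let $\{f,g\}=\Jac(x,v,f,g)$, and let $\eps$ send $x,y,z,u$ to $a,b,0,0$. As in \cite{Lew}, consider
\[p_0=yu+z^2,\qquad \omega=xz+yp_0,\qquad w=x^2u-2xzp_0-yp_0^2,\]
of weights $-2,1,-1$. They satisfy
\begin{equation}\label{Eq:Venereau}
y=b-a\omega,\qquad yw+\omega^2=a^2p_0,\qquad\{\omega,w\}=a^3.
\end{equation}
Solving successively for $y,p_0,z,u$ gives $A[\frac1a]=R[\frac1a][\omega,w]$. A prime $q\ne a$ is thus prime in $A[\frac1a]$. It is not divisible by $x$, so it is prime in $A$. Hence \ref{A1}--\ref{A4} hold.
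\end{example}

For a prime $q$, let $R_{(q)}$ be the localisation of $R$ at the ideal $(q)$, let $\kappa_q$ be its residue field, and let $A_{(q)}=A\otimes_RR_{(q)}$. Congruences modulo powers of $q$ are taken in $A_{(q)}$. A bar denotes the class modulo $q$, which lies in a domain containing $\kappa_q$.

\begin{definition}
A \emph{generic variable} is a homogeneous element $s\in A$, divisible by no prime, such that $\eps(s)=0$ and $A_K=K[s,s']$ for some homogeneous $s'$. Two generic variables $r,s$ are \emph{adjacent} if $A_K=K[r,s]$.
\end{definition}

If $A_K=K[s,s']$ with $s,s'$ homogeneous, then $s-\eps(s)$ is a homogeneous element of $K$ times a generic variable. If $r,s$ are adjacent, then $\{r,s\}$ is a unit of $K$ by \ref{A4}. It lies in $A\cap K$, which equals $R$ by \ref{A2}, and it has weight $|r|+|s|+6$. If moreover $s'$ is adjacent to $s$, then
\[s'=\beta r+\phi(s),\qquad \beta\in K^*,\quad \phi\in TK[T],\]
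and all terms on the right have weight $|s'|$.

\begin{lemma}\label{Lem:Integral}
Let $r$ be a generic variable, $q$ a prime, $t\in A_{(q)}$, $\beta\in\Frac R$ and $\phi\in(\Frac R)[T]$.
\begin{enumerate}
\item\label{Int1} $\bar r$ is transcendental over $\kappa_q$. Hence $\phi(r)\in A_{(q)}$ only if $\phi\in R_{(q)}[T]$, and $A\cap K[r]=R[r]$.
\item\label{Int2} If $\bar t\notin\kappa_q[\bar r]$ and $\beta t+\phi(r)\in A_{(q)}$, then $\beta\in R_{(q)}$ and $\phi\in R_{(q)}[T]$.
\item\label{Int3} If $q$ does not divide $\{r,t\}$, then $\bar t\notin\kappa_q[\bar r]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $\bar r$ is non-zero, and it is not a unit since $\eps(r)=0$. So it is not algebraic over $\kappa_q$, which gives \ref{Int1}. If the conclusion of \ref{Int2} failed, we could multiply by the least power of $q$ that clears all poles and reduce modulo $q$. This would give a non-trivial $\kappa_q$-linear relation between $\bar t$ and the powers of $\bar r$. Finally, \ref{Int3} holds because the bracket passes to the quotient by $q$.
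\end{proof}

For a polynomial in two indeterminates $X,Y$, we denote by $\deg^*$ the degree for which $\deg^*X=2$ and $\deg^*Y=1$.

\begin{definition}\label{Def:Admissible}
An ordered pair $(r,s)$ of adjacent generic variables is \emph{admissible} if some homogeneous $F\in A$ of negative weight can be written $F=\Phi(r,s)$, where $\Phi\in K[X,Y]$ has $\deg^*\Phi=m\ge1$ and contains the monomial $Y^m$.
\end{definition}

\begin{remark}\label{Rem:Linear}
The condition on $\Phi$ is preserved by substitutions $X\mapsto \alpha X+\beta Y$ with $\alpha\ne0$. So if $(r,s)$ is admissible and $r'\in Kr+Ks$ is adjacent to $s$, then $(r',s)$ is admissible.
\end{remark}

\begin{lemma}\label{Lem:Chain}
Let $s_0$ and $F$ be generic variables with $|F|<0<|s_0|$. There are generic variables $s_1,\dots,s_n$, with $s_n\in\kk^*F$, such that all pairs $(s_{i-1},s_i)$ are admissible and
\[s_{i+1}=\beta_is_{i-1}+\phi_i(s_i),\qquad \deg\phi_i\ge2\qquad(0<i<n).\]
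\end{lemma}
\begin{proof}
The weight zero part of $A_K$ is a polynomial ring in two variables over the field $K_0$. Its coordinate systems are, up to powers of $b/a$, the homogeneous coordinate systems of $A_K$. By Jung's theorem \cite{Jung}, any two of them are joined by a sequence of changes, each keeping one coordinate. So there is a chain of successively adjacent generic variables from $s_0$ to an element of $\kk^*F$. Take a shortest one. Then $\deg\phi_i\ge2$, since otherwise $s_{i-1}$ and $s_{i+1}$ would be adjacent or proportional.

Fix $i\ge1$ and write $s_j=\Phi_j(s_{i-1},s_i)$. The polynomials $\Phi_i=Y$ and $\Phi_{i+1}=\beta_iX+\phi_i(Y)$ have the shape required in Definition~\ref{Def:Admissible}. Since $\Phi_{j+1}=\beta_j\Phi_{j-1}+\phi_j(\Phi_j)$, induction shows that all $\Phi_j$ with $j\ge i$ have this shape, with strictly increasing $\deg^*$. The case $j=n$ shows that $(s_{i-1},s_i)$ is admissible.
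\end{proof}

\section{An inequality for admissible pairs}\label{Sec:Inequality}

Let $r,s$ be adjacent, let $q$ be a prime and put $n=\ord_q\{r,s\}$. If $\bar r,\bar s$ are algebraically independent over $\kappa_q$, set $\gamma_q=0$. Otherwise, let $C\in\kappa_q[X,Y]$ be the irreducible polynomial with $C(\bar r,\bar s)=0$, and set
\[\gamma_q=\begin{cases}
\dfrac{(n-1)|q|}{2e}&\text{if $\bar s$ is a polynomial of degree $e$ in $\bar r$,}\\[3mm]
\dfrac{n|q|}{\deg^*C}&\text{otherwise.}
\end{cases}\]
Both $X$ and $Y$ occur in $C$, since $\bar r$ and $\bar s$ are transcendental. In the first case, $n\ge1$ and $\deg^*C=2e$. Thus
\[0\le\gamma_q\le n|q|/\deg^*C\le n|q|/2\]
in both cases. In particular, $\gamma_q=0$ unless $q$ divides $\{r,s\}$.

\begin{proposition}\label{Prop:Inequality}
If $(r,s)$ is admissible, then $|s|<\sum_q\gamma_q$.
\end{proposition}
\begin{proof}
Let $F=\Phi(r,s)$ and $m$ be as in Definition~\ref{Def:Admissible}, and let $c$ be the coefficient of $Y^m$ in $\Phi$. It is homogeneous, of weight $|F|-m|s|<-m|s|$. By \eqref{Eq:Product}, it suffices to prove that
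\begin{equation}\label{Eq:Local}
-\ord_q(c)\,|q|\le m\gamma_q
\end{equation}
for every prime $q$. We define $\ord_q$ of a polynomial as the least order of its coefficients, and put $N=-\ord_q\Phi$. Then $-\ord_q(c)\le N$.

If $\bar r,\bar s$ are independent, then $N=-\ord_qF\le0$ and \eqref{Eq:Local} holds. Otherwise, let $l$ be the multiplicity of $C$ in the reduction of $q^N\Phi$, so that $l\le m/\deg^*C$. The characteristic is zero and $\partial_YC\ne0$. Hence the reduction of $q^N\partial_Y^l\Phi$ is not divisible by $C$, and $(\partial_Y^l\Phi)(r,s)$ has order exactly $-N$. Applying the derivation $\{r,\cdot\}$ to $F$ a total of $l$ times gives
\[\{r,s\}^l\,(\partial_Y^l\Phi)(r,s)\in A.\]
So $N\le nl$. This proves \eqref{Eq:Local}, unless $\bar s$ is a polynomial in $\bar r$.

In that case, write $s=P(r)+qt$, where $t\in A_{(q)}$ and $P\in R_{(q)}[T]$ has degree $e$ and invertible leading coefficient. Expand $\Phi=\sum_i\Phi_i(X)(Y-P(X))^i$. Then $\ord_q\Phi_i\ge -N=\ord_q\Phi_l$ for all $i$, and
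\[F=\sum_i q^i\Phi_i(r)\,t^i.\]
Let $-N'$ be the minimum of the numbers $\ord_q(q^i\Phi_i)$, and let $l'$ be the largest index at which it is attained. Then $l'\le l$. Since $\{r,t\}$ has order $n-1$, applying $\{r,\cdot\}$ to $F$ a total of $l'$ times gives an element of $A$ of order exactly $(n-1)l'-N'$. Thus
\[-\ord_q\Phi_0\le N'\le(n-1)l\le\frac{(n-1)m}{2e}.\]
A monomial $X^iY^j\neq Y^m$ with $2i+j\le m$ satisfies $i+ej<em$. So the leading coefficient of $\Phi_0=\Phi(X,P(X))$ is $c$ times a unit of $R_{(q)}$, and \eqref{Eq:Local} follows.
\end{proof}

We write $\rad h$ for the product of the distinct primes dividing a homogeneous $h\in R$.

\begin{corollary}\label{Cor:Turn}
Let $r,t$ be adjacent, with $|r|=1$ and $\bar r\notin\kappa_q[\bar t\,]$ for every prime $q$. If $(t,s)$ is admissible and $s=\beta r+\phi(t)$, then $\beta\in R$, $\phi\in R[T]$ and
\[|\beta|+|\rad\beta|<|t|+5.\]
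\end{corollary}
\begin{proof}
The first two assertions follow from Lemma~\ref{Lem:Integral}\ref{Int2}. The bracket $\{t,s\}$ has weight $|\beta|+|t|+7$, and $\bar s$ is a polynomial in $\bar t$ modulo each prime dividing $\beta$. Proposition~\ref{Prop:Inequality} therefore gives
\[1+|\beta|<\tfrac12\bigl(|\beta|+|t|+7-|\rad\beta|\bigr).\qedhere\]
\end{proof}

\section{Standard pairs and cubic pairs}\label{Sec:Pairs}

The invariant that we carry along a chain is a parametrised line over the field $\kappa_a=\kk(b)$. Call a pair $(T,Q)\in\kappa_a[T]^2$ \emph{initial} if $T^4$ occurs in $Q$. Let $\mathcal L$ be the set of pairs obtained from the initial ones by finitely many moves of the following two kinds:
\begin{align*}
(P,Q)&\mapsto(P+\phi(Q),\,Q),&&\phi\in T\kappa_a[T],\\
(P,Q)&\mapsto(P,\,Q+\psi(P)),&&\psi\in T^5\kappa_a[T].
\end{align*}

\begin{lemma}\label{Lem:Lines}
If $(P,Q)\in\mathcal L$, then $\kappa_a[P,Q]=\kappa_a[T]$, $\deg Q\ge4$, and either $P=T$ or $\deg P\ge4$. In particular, $P\notin\kappa_a[Q]$ and $Q\notin\kappa_aP$.
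\end{lemma}
\begin{proof}
The moves preserve $\kappa_a[P,Q]$. Two consecutive moves of the same kind combine into one, and a move of the second kind sends initial pairs to initial pairs. So $(P,Q)$ is obtained from an initial pair by non-trivial moves of alternating kinds, beginning with the first kind. By induction, $\deg P<\deg Q$ before each move of the first kind, $\deg P\ge\deg Q$ before each move of the second kind, and each move increases the degree of the entry that it changes. The assertions follow.
\end{proof}

\begin{definition}
A \emph{basic pair} is a pair $(\omega,w)$ of adjacent generic variables of weights $1,-1$ with $\{\omega,w\}=a^3$. We put $\Delta=bw+\omega^2$. A basic pair is
\begin{enumerate}
\item \emph{standard} if $p=\Delta/a^2$ lies in $A$ and, modulo $a$, we have $(\bar\omega,\bar p)=(P(\theta),Q(\theta))$ for some $(P,Q)\in\mathcal L$ and some $\theta\in A_{(a)}/(a)$;
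\item \emph{nearly standard} if $\omega=\omega'+a\chi(w)$, where $(\omega',w)$ is standard and $\chi\in R[T]$;
\item \emph{cubic} if there are $\lambda\in\kk^*$, $\eta\in\kk$ and $Z\in A$ such that
\begin{equation}\label{Eq:Cubic}
a^3Z=b\Delta-\lambda a\omega^3-\eta a^2\omega.
\end{equation}
\end{enumerate}
\end{definition}

Here $\theta$ is transcendental over $\kappa_a$, because $\bar\omega$ is. We have $|p|=-2$ and $\{\omega,p\}=ab$, while $|Z|=-1$ and $\{\omega,Z\}=b^2$. In all three cases, $a$ divides $\Delta$.

The next lemma completes a square, as in Lewis's comparison of $v$ with $y+x^2w$ \cite{Lew}. It is where the number $5/4$ appears.

\begin{lemma}\label{Lem:Square}
Let $(\omega,w)$ be a basic pair such that
\[\Delta\equiv\lambda a\frac{\omega^3}{b}+a^2\Bigl(\eta\frac{\omega}{b}+\mu\frac{\omega^4}{b^2}\Bigr)\pmod{a^3},\]
where $\lambda,\mu,\eta\in\kk$ and $4\mu+5\lambda^2\ne0$. Then $(\omega,w)$ is nearly standard. In particular, every cubic pair is nearly standard.
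\end{lemma}
\begin{proof}
We have $w=(\Delta-\omega^2)/b\equiv-\omega^2/b+\lambda a\omega^3/b^2\pmod{a^2}$. For $\omega'=\omega+\frac\lambda2aw$, this gives
\[bw+\omega'^2=\Delta+\lambda a\omega w+\tfrac14\lambda^2a^2w^2\equiv a^2\Bigl(\eta\frac\omega b+\bigl(\mu+\tfrac54\lambda^2\bigr)\frac{\omega^4}{b^2}\Bigr)\pmod{a^3}.\]
So $(\omega',w)$ is standard, with $\theta=\bar\omega$ and an initial pair $(T,Q)$.
\end{proof}

We shall also use the opposite computation. Suppose that $bw+\omega'^2=a^2p$ with $p\in A$, and that $\omega=\omega'+a\chi(w)$. Then
\[\Delta=a^2p+2a\omega\chi(w)-a^2\chi(w)^2.\]
Put $w_*=-\omega^2/b$. Substituting $w=w_*+\Delta/b$, we obtain
\begin{equation}\label{Eq:Expansion}
\Delta\equiv2a\omega\chi(w_*)+a^2\bigl(p-\chi(w_*)^2-4w_*\chi(w_*)\chi'(w_*)\bigr)\pmod{a^3}.
\end{equation}

\begin{lemma}\label{Lem:Nearly}
Let $(\omega,w)$ be nearly standard.
\begin{enumerate}
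\item\label{Near1} If $a^2$ divides $\Delta$, then $(\omega,w)$ is standard.
\item\label{Near2} There is an element $p^*\in A_{(a)}$ of $\Delta/a^2+K[\omega]$ such that, modulo $a$, we have $(\bar\omega,\bar p^*)=(P(\theta),Q(\theta))$ with $(P,Q)\in\mathcal L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\omega=\omega'+a\chi(w)$, with $(\omega',w)$ standard and $bw+\omega'^2=a^2p$. By \eqref{Eq:Expansion}, some element of $\Delta/a^2+K[\omega]$ lies in $A_{(a)}$ and is congruent to $p$ modulo $a$. This gives \ref{Near2}.

If $a^2$ divides $\Delta$, then \eqref{Eq:Expansion} shows that $\chi=a\chi_1$ with $\chi_1\in R[T]$. As $\chi_1(w)$ has weight $-3$, we have $\chi_1\in T^3R[T]$. Then $\Delta/a^2\equiv p+2\omega\chi_1(-\omega^2/b)\pmod a$, which amounts to a move of the second kind. This gives \ref{Near1}.
\end{proof}

\begin{definition}
A generic variable $\omega$ of weight $1$ is
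\begin{enumerate}
\item \emph{of type $a$} if it is the first member of a nearly standard pair $(\omega,w)$;
\item \emph{of type $b$} if $\omega=\omega'+b\phi(Z)$, where $\phi\in R[T]$ and $Z$ is associated by \eqref{Eq:Cubic} with a cubic pair $(\omega',w')$.
\end{enumerate}
The non-zero scalar multiples of these elements are called \emph{special}.
\end{definition}

Let $\omega$ be of type $b$. Then $\{\omega,Z\}=b^2$, and \eqref{Eq:Cubic} gives $Z\equiv-(\lambda\omega^3+\eta a\omega)/a^2\pmod b$. More precisely, the element $\Sigma=a^2Z+\lambda\omega^3+\eta a\omega$ satisfies
\begin{equation}\label{Eq:Sigma}
\Sigma\equiv b\,\sigma(\omega)\pmod{b^2},
\end{equation}
where
\[\sigma=\frac{T^2}{a}+(3\lambda T^2+\eta a)\,\phi\Bigl(-\frac{\lambda T^3+\eta aT}{a^2}\Bigr).\]
As $\phi(Z)$ has weight $-2$, we have $\phi\in T^2R[T]$. So the reduction $\bar\sigma$ modulo $b$ either equals $T^2/a$ or has degree at least $8$.

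\begin{lemma}\label{Lem:Neighbours}
Let $\omega$ be of type $a$ or $b$, and let $N\in A$ be homogeneous of negative weight with $A_K=K[\omega,N]$. After multiplying $N$ by a scalar, one of the following holds.
\begin{enumerate}[label=\rm{(N\arabic*)}]
\item\label{N1} $(\omega,N)$ is a nearly standard pair.
\item\label{N2} $N=p$, for a standard pair $(\omega,w)$.
\item\label{N3} $N=Z+\xi w$ with $\xi\in\kk^*$, for a cubic pair $(\omega,w)$.
\item\label{N4} $\omega$ is of type $b$ and $N=Z$.
\end{enumerate}
In each case, $N$ is a generic variable of weight $-1$ or $-2$, and $\bar\omega\notin\kappa_q[\bar N]$ for every prime $q$.
\end{lemma}
\begin{proof}
We have $\eps(N)=0$, and $J=\{\omega,N\}\in R$ has weight at most $6$. Up to a scalar, $J$ is therefore one of $1,a,b,a^2,ab$, or a combination of $a^3$ and $b^2$. We shall see that $J=a^2$ is impossible, and that $a$ does not divide $N$ when $J=ab$. Multiplying $N$ by $a$ or $a^2$, this also excludes $J=1,a,b$. Below we use $A\cap K[\omega]=R[\omega]$, and list the monomials of $\omega R[\omega]$ of the relevant weight.

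Suppose first that $(\omega,w)$ is nearly standard. Then $N\in(J/a^3)w+\omega K[\omega]$, and $bw\equiv-\omega^2\pmod a$.
\begin{itemize}
\item If $J=a^2$, then $aN=w$, which is impossible.
\item If $J=ab$, then $a^2N=bw+\alpha\omega^2$ with $\alpha\in\kk$. Reduction modulo $a$ gives $\alpha=1$. By Lemma~\ref{Lem:Nearly}\ref{Near1}, we are in case \ref{N2}, and $\bar p=Q(\theta)\ne0$ modulo $a$.
\item If $J=a^3$, then $N=w$.
\item If $J=b^2+\xi a^3$ with $\xi\in\kk$, put $Z=N-\xi w$. Then $a^3Z-b^2w$ is a linear combination of $\omega^5,a\omega^3,b\omega^2,a^2\omega$. Reduction modulo $a$ shows that \eqref{Eq:Cubic} holds for some $\lambda,\eta\in\kk$. If $\lambda$ were zero, then $(\omega,w)$ would be standard by Lemma~\ref{Lem:Nearly}\ref{Near1}, with $b\bar p=\eta\bar\omega$ modulo $a$. This contradicts Lemma~\ref{Lem:Lines}. So the pair is cubic, and we are in case \ref{N3} or \ref{N4}.
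\end{itemize}

Suppose now that $\omega$ is of type $b$. Then $N\in(J/b^2)Z+\omega K[\omega]$.
\begin{itemize}
\item If $J=ab$, then $bN=aZ+\alpha\omega$ with $\alpha\in\kk$. This is impossible, since $\bar Z$ is cubic in $\bar\omega$ modulo $b$.
\item If $J=a^2$, then $b^2N-a^2Z$ is a combination of $\omega^3$ and $a\omega$. Reduction modulo $b$ gives $b^2N=\Sigma$, contradicting $\bar\sigma\neq0$.
\item If $J=b^2$, then $N=Z$.
\item If $J=a^3+\xi b^2$ with $\xi\in\kk$, put $w=N-\xi Z$. In the same way, $b^2w=a\Sigma+\alpha b\omega^2$ with $\alpha\in\kk$. By \eqref{Eq:Sigma}, we have $a\bar\sigma=-\alpha T^2$, which forces $\alpha=-1$. Thus \eqref{Eq:Cubic} holds for $\omega,w,Z$. In particular $a$ does not divide $w$, and $(\omega,w)$ is a cubic pair. We are in case \ref{N3} if $\xi\neq0$, and in case \ref{N1} if $\xi=0$, by Lemma~\ref{Lem:Square}.
\end{itemize}

By Lemma~\ref{Lem:Integral}\ref{Int3}, the last assertion needs checking only at the primes dividing $J$. In case \ref{N2} with $q=a$, it follows from Lemma~\ref{Lem:Lines}. In all other cases, $\bar N$ is a polynomial in $\bar\omega$. Its degree is $2$ in \ref{N1} and \ref{N2}, and $3$ in \ref{N3} and \ref{N4}.
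\end{proof}

\section{Generic variables of negative weight}\label{Sec:Negative}

We now follow a chain that starts at a special variable. The first lemma describes the step after a variable of negative weight.

\begin{lemma}\label{Lem:AfterNegative}
Let $\omega$ and $N$ be as in Lemma~\ref{Lem:Neighbours}. If $(N,s)$ is admissible, then $s$ is special.
\end{lemma}
\begin{proof}
Write $s=\beta\omega+\phi(N)$. Corollary~\ref{Cor:Turn} gives $|\beta|+|\rad\beta|<4$, so $\beta$ is a scalar. We may assume that $s=\omega+\phi(N)$, with $\phi\in TR[T]$. By Proposition~\ref{Prop:Inequality}, we have $\sum\gamma_q>1$.

\ref{N1}: The only prime dividing $\{N,s\}$ is $a$, and $C=bX+(Y-\bar\phi(X))^2$ there. The coefficient of $T$ in $\phi$ has weight $2$, so it is a multiple of $a$. If $\bar\phi\ne0$, then $\deg\bar\phi\ge2$, hence $\deg^*C\ge8$ and $\gamma_a\le6/8$. So $a$ divides $\phi$, and $s$ is of type $a$.

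\ref{N2}: The coefficients of $\phi$ have odd weight, so $\phi=b\phi_1$ with $\phi_1\in TR[T]$. Put $w_1=w-2\omega\phi_1(p)-b\phi_1(p)^2$. Then
\[bw_1+s^2=a^2p,\qquad \{s,w_1\}=a^3,\qquad K[s,w_1]=K[s,p]=A_K.\]
So $(s,w_1)$ is a basic pair. It is standard, since $(\bar s,\bar p)$ is obtained from $(\bar\omega,\bar p)$ by a move of the first kind.

\ref{N3} and \ref{N4}: Here $\{\omega,N\}$ is a power of a single prime $q$ and has weight $6$. Modulo $q$, we have $\bar N=G(\bar\omega)$ with $\deg G=3$, so $C=X-G(Y-\bar\phi(X))$. If $\bar\phi\ne0$, then $\deg^*C\ge6$ and $\gamma_q\le1$. Hence $\phi=q\phi_1$ with $\phi_1\in TR[T]$. In case \ref{N4}, we have $q=b$, so $s$ is of type $b$. In case \ref{N3}, we have $q=\{\omega,N\}$. The derivation $\phi_1(N)\{\cdot,N\}$ of $A$ then kills $N$ and sends $\omega$ to $\phi(N)$, so it is locally nilpotent. Its exponential is a graded $R$-automorphism of $A$ that preserves $\eps$ and the bracket and sends $\omega$ to $s$. Thus $s$ is the first member of a cubic pair.
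\end{proof}

To describe the step after a special variable, we need the local relations.

\begin{lemma}\label{Lem:Relations}
Let $s$ be adjacent to a special variable $\omega$, and let $q$ be a prime dividing $J=\{\omega,s\}$. For the pair $(\omega,s)$, one of the following holds.
\begin{enumerate}
\item\label{Rel1} $\bar s$ is a polynomial in $\bar\omega$, of some degree $e_q\ge1$. If $q=a$, then $e_q\equiv|s|\pmod3$. If $q=b$, then $e_q\equiv|s|\pmod2$.
\item\label{Rel2} $q=a$, $\ord_aJ=1$ and $\gamma_a\le1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that some $t\in A_{(q)}$ generates $A\otimes_R\Frac R$ together with $\omega$, and that $q$ does not divide $\{\omega,t\}$. Then $s=\beta t+\phi(\omega)$ with $\ord_q\beta=\ord_qJ>0$. So $\bar s\in\kappa_q[\bar\omega]$, by Lemma~\ref{Lem:Integral}\ref{Int1}.

If $\omega$ is of type $b$, we can take $t=Z$ for $q\ne b$, and $t=(\Sigma-b\sigma(\omega))/b^2$ for $q=b$. If $\omega$ is of type $a$, we can take $t=w$ for $q\ne a$. For $q=a$, let $p^*,P,Q$ be as in Lemma~\ref{Lem:Nearly}\ref{Near2}, so that $\{\omega,p^*\}=ab$. If $P=T$, we can take $t=(p^*-Q(\omega))/a$.

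There remains the case where $\omega$ is of type $a$, $q=a$ and $\deg P\ge4$. Then $\bar p^*\notin\kappa_a[\bar\omega]$. By Lemma~\ref{Lem:Integral}\ref{Int2}, we have $s=\beta p^*+\phi(\omega)$ with coefficients in $R_{(a)}$, and $\ord_a\beta=\ord_aJ-1$. If $\ord_aJ\ge2$, then $\bar s\in\kappa_a[\bar\omega]$. Otherwise $\kappa_a(\bar\omega,\bar s)=\kappa_a(\theta)$, so $C$ has degree $\deg P\ge4$ in $Y$, and $\gamma_a\le2/4$.

The congruences hold because $\bar s$ and $\bar\omega$ are homogeneous. The coefficients that express one in terms of the other are thus scalar multiples of powers of $b$ if $q=a$, and of powers of $a$ if $q=b$.
\end{proof}

\begin{lemma}\label{Lem:AfterSpecial}
If $\omega$ is special and $(\omega,s)$ is admissible, then either $|s|\le0$ or $s$ is special.
\end{lemma}
\begin{proof}
Assume that $h=|s|\ge1$. Let $J=\{\omega,s\}$, which has weight $h+7$, and let $\gamma=\sum\gamma_q$. Proposition~\ref{Prop:Inequality} says that $h<\gamma$. By Lemma~\ref{Lem:Relations}, we have $\gamma\le\frac12(|J|-|\rad J|)$, except that $1/2$ must be added when case \ref{Rel2} occurs. That case cannot occur if $J$ is a prime power. Hence $\gamma\le(h+5)/2$ if $J$ is a prime power, and $\gamma\le(h+3)/2$ otherwise.

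No prime power has weight $11$. So $h\le3$, and $h=3$ forces $J\in\kk^*a^5$. The table lists the remaining values of $J$ up to scalars, with the bounds given by Lemma~\ref{Lem:Relations}. Here $\pi$ denotes a prime of weight $6$.
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c||c|c|c|c|c|c|c}
h&3&2&2&2&1&1&1\\ \hline
J&a^5&a^3b&b^3&b\pi&a\pi&a^4&ab^2\\ \hline
\gamma\le&\frac43&1&\frac32&0&\frac12&\frac{3}{e_a}&\frac12+\frac{3}{2e_b}
\end{array}\]
Only the last two columns are compatible with $h<\gamma$. In the first of them $e_a\equiv1\pmod 3$, so $e_a=1$. In the second $e_b$ is odd, so $e_b=1$.

Thus $s=\alpha\omega+qN$, where $\alpha\in\kk^*$, $q\in\{a,b\}$ and $N\in A$ has weight $1-|q|<0$. Lemma~\ref{Lem:Neighbours} applies to $N$, and $(N,s)$ is admissible by Remark~\ref{Rem:Linear}. So $s$ is special, by Lemma~\ref{Lem:AfterNegative}.
\end{proof}

\begin{lemma}\label{Lem:Zero}
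Let $s$ be a generic variable of weight $0$ adjacent to a special variable $\omega$. There is no admissible pair $(s,s')$ with $s'=\beta\omega+\phi(s)$ and $\deg\phi\ge2$.
\end{lemma}
\begin{proof}
Suppose there is one. We have $\{\omega,s\}\in\kk^*a^2b$. By Lemma~\ref{Lem:Relations}, $\bar s$ is a polynomial in $\bar\omega$, of degree at least $3$ modulo $a$ and at least $2$ modulo $b$. So Corollary~\ref{Cor:Turn} applies, and gives $|\beta|+|\rad\beta|<5$. Up to a scalar, $\beta$ is thus $1$ or $a$. The coefficients of $\phi$ lie in $R$ and have weight $1+|\beta|$. Since $\phi\neq0$, we get $\beta=a$ and $\phi\in b\,\kk[T]$.

Hence $|s'|=3$ and $\{s,s'\}\in\kk^*a^3b$. Modulo $a$, the element $s'$ is a polynomial of degree at least $2$ in $s$. For the pair $(s,s')$, this gives $\gamma_a\le1$ and $\gamma_b\le3/2$, contradicting Proposition~\ref{Prop:Inequality}.
\end{proof}

\begin{proposition}\label{Prop:Main}
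If $A$ contains a nearly standard pair, then every generic variable of $A$ has weight at least $-2$. More generally, if $s,s'\in A$ are homogeneous and $A_K=K[s,s']$, then $|s|\ge-2$.
\end{proposition}
\begin{proof}
Let $F$ be a generic variable of negative weight. Apply Lemma~\ref{Lem:Chain} to $F$ and to a special variable $s_0$. We show by induction that for each $i$, either $s_i$ is special, or $|s_i|<0$ and $s_{i-1}$ is special.

Let $i<n$. If $|s_i|<0$ and $s_{i-1}$ is special, then $s_{i+1}$ is special by Lemma~\ref{Lem:AfterNegative}. If $s_i$ is special, then $s_{i+1}$ is special or $|s_{i+1}|\le0$, by Lemma~\ref{Lem:AfterSpecial}. If $|s_{i+1}|$ were zero, then $i+1<n$, and the pair $(s_{i+1},s_{i+2})$ would contradict Lemma~\ref{Lem:Zero}. This completes the induction.

So $F$ is adjacent to a special variable, and $|F|\ge-2$ by Lemma~\ref{Lem:Neighbours}. For the last assertion, $s-\eps(s)$ is a homogeneous element of $R$ times a generic variable.
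\end{proof}

\section{The V\'en\'ereau polynomial and the bundles \texorpdfstring{$X_f$}{Xf} -- the proofs of the theorems}\label{Sec:Proofs}

The hypotheses that we have to refute persist under field extension. So we may assume that $\kk$ is algebraically closed, except in the explicit construction for Theorem~\ref{Thm:Family}.

\begin{proof}[Proof of Theorem~$\ref{Thm:Weights}$]
We use the notation of Example~\ref{Ex:Venereau}, where $(\omega,w)$ is a basic pair. By \eqref{Eq:Venereau}, we have $\Delta=a\omega w+a^2p_0$. Hence $w\equiv-\omega^2/b-a\omega^3/b^2\pmod{a^2}$. Since $p_0\equiv\omega/b\pmod a$, we get
\[\Delta\equiv-a\frac{\omega^3}{b}+a^2\Bigl(\frac\omega b-\frac{\omega^4}{b^2}\Bigr)\pmod{a^3}.\]
By Lemma~\ref{Lem:Square}, with $\lambda=\mu=-1$, the pair $(\omega,w)$ is nearly standard.

Let $s,s'$ be as in the theorem. For each homogeneous $h\in A$, there is a non-zero $d\in R$ with $dh\in R[s,s']$. Taking a homogeneous component, we may assume that $d$ is homogeneous. So $A_K=K[s,s']$, and Proposition~\ref{Prop:Main} applies.
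\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Main}$]
If such $f,g$ existed, then $\Jac(x,v,f,g)$ would be a non-zero constant, so $|f|+|g|=-6$. This contradicts Theorem~\ref{Thm:Weights}.

For $n\ge2$, let $\psi=(y,\omega/x,w/x^2)$, with $\omega,w$ as in Example~\ref{Ex:Venereau}. Lewis \cite{Lew} shows that
\[\psi^{-1}\circ(y,z-\tfrac12x^{n+1}u,u)\circ(y+x^{n+1}z,z,u)\circ\psi\]
is a polynomial automorphism over $\kk[x]$ with first component $v_n$. (He works over $\mathbb{C}$, but the map is defined over $\mathbb{Q}$.) Each factor is homogeneous for the weights of $v_n$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Family}$]
Let $A,\omega,\tau_a,\tau_b$ be as in Definition~\ref{Def:Equivariant}. The Jacobians of $(\omega,\tau_a)$ and $(\omega,\tau_b)$ are equal, and they are units of $A[\frac1a]$ and of $A[\frac1b]$ respectively. They are therefore a non-zero constant. So the weights of the two indeterminates of $A$ add up to $-6$. We take as bracket the Jacobian, scaled so that $\{\omega,\tau_a\}=1$. Sending $\omega,\tau_a,\tau_b$ to $0$ defines $\eps\colon A\to R[\frac1a]\cap R[\frac1b]=R$. The element $w=a^3\tau_a$ lies in $A[\frac1a]\cap A[\frac1b]=A$. Thus \ref{A1}--\ref{A4} hold, and $(\omega,w)$ is a basic pair with
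\[\Delta=\lambda a\frac{\omega^3}{b}+a^2\Bigl(\frac\omega b+\mu\frac{\omega^4}{b^2}\Bigr)+a^3b\,\tau_b.\]
One of the indeterminates has weight at most $-3$. So Lemma~\ref{Lem:Square} and Proposition~\ref{Prop:Main} give $4\mu+5\lambda^2=0$.

The converse is the construction of \cite[Examples 4.4 and 4.9]{BP}, with a parameter. Let $A=R[x,y]$ with $|x|=-1$ and $|y|=-5$. The homogeneous elements
\[\omega'=ax+bx^2+b^2y,\qquad \tau_a=-\frac{x}{b^2}+f_{0,0}(\omega')\]
generate $A[\frac1a]$ over $R[\frac1a]$ and have Jacobian $1$ \cite[Example 4.4]{BP}. With $w=a^3\tau_a\in A$, we have $bw+\omega'^2=a^2p$, where $p=by+x^2\equiv\omega'/b\pmod a$. Put $\omega=\omega'-\frac\lambda2aw$, so that $A[\frac1a]=R[\frac1a][\omega,\tau_a]$. Formula \eqref{Eq:Expansion}, with $\chi=-\frac\lambda2T$, reads
\[bw+\omega^2\equiv\lambda a\frac{\omega^3}{b}+a^2\Bigl(\frac\omega b-\frac54\lambda^2\frac{\omega^4}{b^2}\Bigr)\pmod{a^3}.\]
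If $4\mu+5\lambda^2=0$, this says that $\tau_b=\tau_a-f_{\lambda,\mu}(\omega)$ lies in $A[\frac1b]$. The pair $(\omega,\tau_b)$ generates $A[\frac1{ab}]$ over $R[\frac1{ab}]$. Its Jacobian is $1$, so it remains algebraically independent modulo $a$. Hence $A[\frac1b]=R[\frac1b][\omega,\tau_b]$.
\end{proof}

Theorem~\ref{Thm:Main} also restricts non-homogeneous trivialisations. The \emph{lowest form} of a polynomial is its non-zero homogeneous component of least weight, for the weights $(2,3,-1,-5)$. The \emph{highest form} is defined likewise.

\begin{corollary}\label{Cor:Forms}
Suppose that $\kk[x,y,z,u]=\kk[x,h,f,g]$ and that the lowest form of $h$ is $v$. Then the lowest forms of $f$ and $g$ are algebraically dependent over $\kk[x,v]$. The same holds with highest forms in place of lowest forms.
\end{corollary}
\begin{proof}
Otherwise, the lowest form of any polynomial in $x,h,f,g$ would be a polynomial in the lowest forms of $x,h,f,g$. Applied to $y,z,u$, this contradicts Theorem~\ref{Thm:Main}. The argument for highest forms is the same.
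\end{proof}

The statement on lowest forms applies also to $h=v+xyz$, which gives the example of Bhatwadekar and Dutta \cite{BD}.

\begin{remark}
Homogeneity is essential to Proposition~\ref{Prop:Inequality}, where it forces the leading coefficient $c$ to have weight less than $-m|s|$. For a non-homogeneous trivialisation, this coefficient may vanish to arbitrarily high order at $a=b=0$. We have no substitute for the inequality in that case.
\end{remark}

\end{document}
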